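\documentclass[12pt]{amsart}

\newcommand{\cc}{\mathbb C}
\newcommand{\M}{\mathsf M}
\newcommand{\Cy}{\mathsf C}
\newcommand{\A}{\mathcal A}
\newcommand{\cs}{\mathcal S}
\newcommand{\cp}{\mathcal P}
\newcommand{\e}{\mathsf e}
\newcommand{\f}{\mathsf f}
\newcommand{\h}{\mathsf h}
\newcommand{\p}{\mathsf p}
\newcommand{\s}{\mathsf s}
\newcommand{\rh}{\widetilde H}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Top homology and the determinant]{Top homology of hypergraph
matching complexes and Quillen complexes via the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shareshian and Wachs showed that the top homology of the $3$-uniform
hypergraph matching complex on $3k+1$ points is the direct sum of the
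Specht modules whose shapes have $k+1$ rows, all of odd length. We give
a short, direct proof. Top cycles are encoded by polynomials in the
entries of a square matrix, and Cramer's rule shows that these
polynomials are divisible by the determinant. The argument works for
$p$-uniform hypergraphs for every $p\ge2$, and gives the formula
conjectured by Shareshian and Wachs and established by Raicu in the
setting of Veronese syzygies. We also give a short derivation of their
formula for the homology of Quillen complexes of symmetric groups in
small codimension.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give an elementary proof of the theorem of
J.~Shareshian and M.~L.~Wachs \cite{ShWa} on the top homology of
hypergraph matching complexes, along with its consequences for Quillen
complexes. All homology is reduced and is taken over $\cc$.

Three complexes are involved, each with an action of the symmetric
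group $S_n$. For an integer $p\ge2$, a {\it matching} is a set of
pairwise disjoint $p$-subsets of $[n]=\{1,\dots,n\}$, and the matchings
are the faces of the {\it hypergraph matching complex} $\M_p(n)$. For
prime $p$, the vertices of the {\it $p$-cycle complex} $\Cy_p(n)$ are
the subgroups of $S_n$ generated by a single $p$-cycle, and its faces
are the sets of vertices with pairwise disjoint supports. The faces of
the {\it Quillen complex} $\Delta\A_p(S_n)$ are the chains of nontrivial
elementary abelian $p$-subgroups of $S_n$ (see \cite{Qu}). The study of
the third complex by way of the first two began with S.~Bouc \cite{Bo}
and R.~Ksontini \cite{Ks}.

According to \cite[Theorem 5.11]{ShWa},
\begin{equation}\label{odd}
\rh_{k-1}(\M_3(3k+1))\cong_{S_{3k+1}}
\bigoplus_{\lambda\in\Lambda(k)}\cs^\lambda
\end{equation}
for all $k\ge1$, where $\cs^\lambda$ is a Specht module and $\Lambda(k)$
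consists of the partitions of $3k+1$ with exactly $k+1$ parts, all odd.
The proof given there finds the listed constituents using a plethystic
identity, for which see \cite{Ne,Ca}. It excludes all others by
induction on $k$, using a long exact sequence, a separate argument for
$k=2$ and a case analysis of Young diagrams.

A formula for all $p$ is proposed in \cite[Conjectures 5.1 and
5.5]{ShWa}, and it is known to be true. By a theorem of D.~Karaguezian,
V.~Reiner and Wachs \cite[Theorem 5.3]{KaReWa}, it is equivalent to a
statement about syzygies of Veronese modules, which was proved by
C.~Raicu \cite[Theorem 6.4]{Ra}. The shortest derivation of that
statement known to us is recorded by M.~Fulger and X.~Zhou in
\cite[Section 3]{FuZh}. It also has two halves. The constituents with
$k+1$ rows come from Pieri's rule and the identity of M.~J.~Newell
\cite{Ne}, and those with fewer rows are excluded by a vanishing theorem
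for Koszul cohomology \cite[Proposition 5.1]{EiLa}.

In our proof one observation replaces both halves. Let $x_0,\dots,x_k$
be vector variables in $\cc^{k+1}$. A polynomial that is linear in
$x_0$, and vanishes whenever $x_0$ equals one of $x_1,\dots,x_k$, must
be divisible by $\det(x_0,\dots,x_k)$. The top cycles of $\M_p(kp+1)$
are encoded by such polynomials, and the formula can be read off from
the quotients. There is no induction, exact sequence or case analysis,
and none of the results just quoted is used.

Several ingredients have precedents. The passage from $S_n$-modules to
polynomials goes back to Schur, and Lemma \ref{encode} is a concrete
form, proved here directly, of one case of the correspondence in
\cite{KaReWa}. The description of syzygies by vanishing along diagonals
is familiar from the work of M.~Green \cite{Gr}. That multiples of the
determinant give cycles is, in other notation, a case of a lemma of
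W.~Bruns, A.~Conca and T.~R\"omer \cite[Lemma 3.4]{BrCoRo}, and
multiplying by a determinant is a standard way to prove identities like
Newell's. Our contribution is the direct proof by division that there
are no other cycles.

Section \ref{prelim} collects textbook facts on symmetric functions. In
Sections \ref{quillen} and \ref{cycle} we reprove the other principal
result of \cite{ShWa}, which expresses the homology of the Quillen
complex in small codimension through that of matching complexes. There
a change of basis in the chain complex takes the place of the
equivariant inflation theorem of A.~Bj\"orner, Wachs and V.~Welker
\cite{BjWaWe}. The proof of (\ref{odd}), and of its extension to all
$p$, is in Section \ref{top}. It depends only on Section \ref{prelim}.

\section{Preliminaries: Symmetric functions and multilinear forms}
\label{prelim}

General references for this section are \cite[Chapter I]{Ma} and
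\cite[Chapter 7]{St}. We write $\e_n,\h_n,\p_\lambda,\s_\lambda$ for
the elementary, complete, power sum and Schur functions, and we use
square brackets for plethysm. An $S_n$-module $M$ with character $\chi$
has Frobenius characteristic
\[
\ch M=\frac1{n!}\sum_{\sigma\in S_n}\chi(\sigma)\,\p_{\rho(\sigma)},
\]
where $\rho(\sigma)$ is the cycle type of $\sigma$. One has
$\ch\cs^\lambda=\s_\lambda$. As in \cite{ShWa}, let $\gamma_m$ be the
linear map $\s_\mu\mapsto\s_{\mu+(1^m)}$, which adds one box to each of
the first $m$ rows. We need the following facts.

\begin{itemize}
\item[(A)] The Schur functions with at most $m$ rows remain linearly
independent in $m$ variables $z_1,\dots,z_m$. In these variables,
$\gamma_m$ is multiplication by $z_1\cdots z_m$.
\item[(B)] The permutation module on ordered set partitions with block
sizes $b_1,\dots,b_m$ has characteristic $\h_{b_1}\cdots\h_{b_m}$, and
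all its constituents have at most $m$ rows (Young's rule). The same
bound holds for $\h_m[\h_b]$, which is the characteristic of a quotient
of such a module, obtained by forgetting the order of the blocks.
\end{itemize}

Let $V=\cc^m$, and let $T$ be the space of multilinear forms
$F(v_1,\dots,v_n)$ on $V^n$. The group $S_n$ acts on $T$ by permuting
the arguments. We use polarization in its usual form.

\begin{itemize}
\item[(C)] Fix a partition of $[n]$ into blocks $B_i$, and substitute
one vector variable $x_i$ for all arguments indexed by $B_i$. This maps
the forms in $T$ that are symmetric within each block bijectively onto
the polynomials that are homogeneous of degree $|B_i|$ in each $x_i$.
\end{itemize}

The matrix $z=\operatorname{diag}(z_1,\dots,z_m)$ acts on polynomials in
any number of vector variables by replacing each variable $v$ with
$zv$. On $T$ this action commutes with that of $S_n$.

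\begin{lemma}[Schur]\label{trace}
For any finite dimensional $S_n$-module $M$, the trace of $z$ on the
space of invariants $(M\otimes T)^{S_n}$ is $(\ch M)(z_1,\dots,z_m)$.
\end{lemma}

\begin{proof}
The monomial basis of $T$ is indexed by the maps $[n]\to[m]$. The matrix
$z$ rescales these monomials, while $\sigma\in S_n$ permutes them,
fixing those that are constant on its cycles. So $\sigma z$ has trace
$\p_{\rho(\sigma)}(z_1,\dots,z_m)$ on $T$. Now take the trace of $z$
composed with the projection $\frac1{n!}\sum_\sigma\sigma$ of
$M\otimes T$ onto its invariants.
\end{proof}

\section{Comparing the Quillen complex with the $p$-cycle complex}
\label{quillen}

In this section and the next, $p$ is prime and
$t=\lfloor n/p\rfloor-1$, the common dimension of $\M_p(n)$ and
$\Cy_p(n)$. The following result is the equivariant form of
\cite[Proposition 8.1]{Ks}. The rank estimate in its proof is that of
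\cite{ShWa}, but a single retraction replaces two applications of the
cross-cut theorem.

\begin{theorem}[{\cite[Theorem 3.2]{ShWa}}]\label{compare}
The complex $\Delta\A_p(S_n)$ has dimension $t$, and
$\rh_j(\Delta\A_p(S_n))\cong_{S_n}\rh_j(\Cy_p(n))$ whenever
$j\ge t-p+3$.
\end{theorem}

\begin{proof}
Let $I$ be the order ideal of $\A_p(S_n)$ consisting of the groups with
no orbit of size greater than $p$. Suppose that the nontrivial orbits of
$P\in\A_p(S_n)$ have sizes $p^{a_1},\dots,p^{a_r}$, and let
$\overline P\ge P$ be the direct product of the groups induced by $P$ on
these orbits. Transitive abelian groups are regular, so
$\rk P\le\sum a_i$, whereas $t+1\ge\sum p^{a_i-1}$. The difference
$p^{a-1}-a$ is $0$ for $a=1$ and at least $p-2$ for $a\ge2$. Hence
$\rk P\le t+1$ always, and $\rk P\le t-p+3$ if $P\notin I$.

The first bound is attained by a group generated by disjoint
$p$-cycles, which gives the dimension. The largest group in a
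$j$-simplex has rank at least $j+1$, so by the second bound every
simplex of dimension at least $t-p+3$ lies in $\Delta I$. In these
dimensions $\Delta I$ and $\Delta\A_p(S_n)$ therefore have the same
cycles and the same boundaries.

If $P\le Q$ in $I$, each nontrivial orbit of $P$ is an orbit of $Q$, and
the two groups induce the same group of order $p$ on it. Thus
$P\mapsto\overline P$ is order preserving on $I$. It retracts $I$ onto
the subposet $J$ of groups generated by disjoint $p$-cycles. Since
$P\le\overline P$, and pointwise comparable poset maps are homotopic
\cite[1.3]{Qu}, the equivariant inclusion $\Delta J\subseteq\Delta I$
induces isomorphisms in homology. Finally, $\Delta J$ is the barycentric
subdivision of $\Cy_p(n)$.
\end{proof}

\section{Comparing the $p$-cycle complex with hypergraph matching
complexes}\label{cycle}

Let $\f_p$ be the characteristic of the permutation representation of
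$S_p$ on its subgroups of order $p$. For $n<p$, our complexes have only
the empty face, and $\rh_{-1}$ is the trivial module.

\begin{theorem}[{\cite[Theorem 4.7]{ShWa}}]\label{formula}
For all $j$,
\[
\ch\rh_j(\Cy_p(n))=\sum_{k=0}^{\lfloor n/p\rfloor}
\e_k[\f_p-\h_p]\;\ch\rh_{j-k}(\M_p(n-kp)).
\]
For $j\ge t-p+3$, this is also $\ch\rh_j(\Delta\A_p(S_n))$.
\end{theorem}

\begin{proof}
For a $p$-set $E$, let $W_E$ be the vector space with basis the vertices
of $\Cy_p(n)$ supported on $E$. Write $W_E=\cc w_E\oplus U_E$, where
$w_E$ is the average of these vertices and $U_E$ consists of the vectors
with coefficient sum $0$. As an $S_E$-module, $U_E$ has characteristic
$\f_p-\h_p$.

The augmented chain complex of $\Cy_p(n)$ is the direct sum of the
spaces $W_{E_1}\wedge\dots\wedge W_{E_r}$ over all matchings. Its
boundary map $\partial$ is the antiderivation sending each vertex to
$1$, so $\partial w_E=1$ and $\partial U_E=0$. Expanding the products
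therefore splits it into a direct sum of subcomplexes
\[
U_{E_1}\wedge\dots\wedge U_{E_k}\wedge K,
\]
one for each matching $\{E_1,\dots,E_k\}$, the empty one included. Here
$K$ is the augmented chain complex of the matching complex on the
remaining $n-kp$ points, with $w_E$ in the role of the vertex $E$.

For fixed $k$, the group $S_n$ permutes these summands transitively,
with stabilizer $(S_p\wr S_k)\times S_{n-kp}$. The first factor acts on
$U_{E_1}\wedge\dots\wedge U_{E_k}$, and the induced $S_{kp}$-module has
characteristic $\e_k[\f_p-\h_p]$. The second factor acts on $K$. Taking
homology gives the formula, and Theorem \ref{compare} gives the last
assertion.
\end{proof}

In \cite{ShWa} the theorem is stated with $\f_p$ expanded in two ways,
which we recover by essentially the same calculation. Let $\phi$ be
Euler's function, and let $M_{a,m,\lambda}$ count the standard tableaux
of shape $\lambda$ with major index congruent to $a$ modulo $m$.

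\begin{lemma}
We have
\begin{align*}
\f_p&=\frac1{p(p-1)}\Bigl(\p_1^p+(p-1)\p_p+
p\,\p_1\sum_{d\mid p-1,\ d>1}\phi(d)\,\p_d^{(p-1)/d}\Bigr)\\
&=\sum_{\lambda\vdash p}(M_{0,p-1,\lambda}-M_{1,p,\lambda})\,\s_\lambda.
\end{align*}
\end{lemma}

\begin{proof}
The action is transitive, with stabilizer the affine group
$N=P\rtimes C$ of $\mathbb F_p$, where $P$ is generated by a $p$-cycle
and $C$ by a $(p-1)$-cycle. So $\f_p=\ch 1{\uparrow}_N^{S_p}$ is the
cycle index of $N$, which is the first expression.

Let $\theta$ be a nontrivial linear character of $P$. Then
$1{\uparrow}_C^N=1+\theta{\uparrow}_P^N$, as both sides equal $p$ at the
identity, $0$ on the rest of $P$, and $1$ off $P$. Hence
$1{\uparrow}_N^{S_p}=1{\uparrow}_C^{S_p}-\theta{\uparrow}_P^{S_p}$. By
the theorem of Kra\'skiewicz--Weyman and Stanley
\cite[Exercise 7.88]{St}, if $w\in S_m$ is an $m$-cycle, then the
representation of $S_m$ induced from the character
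$w\mapsto e^{2\pi ia/m}$ of $\langle w\rangle$ contains $\cs^\lambda$
exactly $M_{a,m,\lambda}$ times. Apply this with $(a,m)=(1,p)$ and
$(0,p-1)$. In the second case, induce up to $S_p$ by the branching rule,
noting that adjoining the entry $p$ to a tableau changes its major index
by $0$ or $p-1$.
\end{proof}

\begin{remark}
The factor $1/(p(p-1))$ and the condition $d>1$ should be inserted in
the power sum expansion printed in the arXiv version of \cite{ShWa}.
\end{remark}

\section{The top homology of $\M_p(kp+1)$}\label{top}

Fix integers $p\ge2$ and $k\ge1$, with $p$ not necessarily prime. Set
$n=kp+1$ and $H=\rh_{k-1}(\M_p(n))$. As $\M_p(n)$ has dimension $k-1$,
the module $H$ is its space of $(k-1)$-cycles. We use the notation of
Section \ref{prelim} with $m=k+1$, so $V=\cc^{k+1}$.

Let $\cp$ be the space of polynomials $f(x_0,x_1,\dots,x_k)$ on
$V^{k+1}$ such that
\begin{itemize}
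\item[(i)] $f$ is linear in $x_0$ and homogeneous of degree $p$ in each
of $x_1,\dots,x_k$,
\item[(ii)] $f$ changes sign when two of $x_1,\dots,x_k$ are exchanged,
and
\item[(iii)] $f(x_1,x_1,x_2,\dots,x_k)=0$.
\end{itemize}

\begin{lemma}\label{encode}
There is a linear isomorphism $(H\otimes T)^{S_n}\to\cp$ that commutes
with $z$.
\end{lemma}

\begin{proof}
A $(k-1)$-chain with coefficients in $T$ is an alternating function
$c(E_1,\dots,E_k)\in T$ of $k$ disjoint $p$-sets. The space
$(H\otimes T)^{S_n}$ consists of those $c$ that satisfy $\partial c=0$
and are invariant, in the sense that
\[
c(\sigma E_1,\dots,\sigma E_k)=\sigma\,c(E_1,\dots,E_k)
\qquad(\sigma\in S_n).
\]

Split $[n]$ into a singleton $B_0$ and $p$-sets $B_1,\dots,B_k$. Since
$S_n$ is transitive on the tuples $(E_1,\dots,E_k)$, an invariant chain
$c$ is determined by $F=c(B_1,\dots,B_k)$. The forms $F$ that occur are
exactly those that are symmetric within each block and change sign when
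two of the blocks $B_1,\dots,B_k$ are exchanged. Substitute $x_i$ for
the arguments indexed by $B_i$. By (C), this identifies the invariant
chains with the polynomials $f$ satisfying (i) and (ii), and it commutes
with $z$.

The boundary $\partial c$ is again invariant, and $S_n$ is transitive on
matchings of size $k-1$. So $\partial c=0$ if and only if the single
coefficient
\[
(\partial c)(B_2,\dots,B_k)
=\sum_{\substack{E\subset B_0\cup B_1\\ |E|=p}}c(E,B_2,\dots,B_k)
=\frac1{p!}\sum_{\sigma\in S_{B_0\cup B_1}}\sigma F
\]
vanishes. This form is symmetric within each of
$B_0\cup B_1,B_2,\dots,B_k$, and under (C) it corresponds to
$(p+1)f(x_1,x_1,x_2,\dots,x_k)$. Thus $\partial c=0$ is equivalent to
(iii).
\end{proof}

\begin{lemma}\label{divide}
Let $D=\det(x_0,x_1,\dots,x_k)$. Then $\cp$ consists of the products
$D\cdot g(x_1,\dots,x_k)$, where $g$ is symmetric in the vectors
$x_1,\dots,x_k$ and homogeneous of degree $p-1$ in each.
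\end{lemma}

\begin{proof}
Every such product satisfies (i)--(iii). Conversely, let $f\in\cp$. By
(ii) and (iii), $f$ vanishes when $x_0=x_i$ for any $i\ge1$. Fix a
nonzero vector $u\in V$ and put $D'=\det(u,x_1,\dots,x_k)$, a nonzero
polynomial. Wherever $D'\ne0$, Cramer's rule expresses $x_0$ as
$(D/D')u$ plus a linear combination of $x_1,\dots,x_k$. Since $f$ is
linear in $x_0$, we get
\[
D'\cdot f(x_0,x_1,\dots,x_k)=D\cdot f(u,x_1,\dots,x_k)
\]
on a dense set, and hence identically. The generic determinant $D$ is
irreducible and has larger degree than $D'$, so $D$ divides $f$. As $D$
is linear in each vector and alternating, (i) and (ii) show that $g=f/D$
does not involve $x_0$ and has the stated degrees and symmetry.
\end{proof}

\begin{theorem}[{cf.\ \cite[Conjecture 5.5]{ShWa},
\cite[Theorem 6.4]{Ra}}]\label{main}
For all integers $p\ge2$ and $k\ge1$,
\[
\ch\rh_{k-1}(\M_p(kp+1))=\gamma_{k+1}(\h_k[\h_{p-1}]).
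\]
\end{theorem}

\begin{proof}
The polynomials $g$ of Lemma \ref{divide} form the $k$th symmetric power
of the space of forms of degree $p-1$ on $V$, so $z$ acts on them with
trace $\h_k[\h_{p-1}](z_1,\dots,z_{k+1})$. Also, $z$ multiplies $D$ by
$z_1\cdots z_{k+1}$. Lemmas \ref{trace}, \ref{encode} and \ref{divide}
now give
\[
(\ch H)(z_1,\dots,z_{k+1})
=z_1\cdots z_{k+1}\cdot\h_k[\h_{p-1}](z_1,\dots,z_{k+1}).
\]
By (A), this is the desired identity in $k+1$ variables. The module $H$
is a space of functions on the ordered set partitions with block sizes
$1,p,\dots,p$. So by (B), neither $\ch H$ nor
$\gamma_{k+1}(\h_k[\h_{p-1}])$ involves a Schur function with more than
$k+1$ rows, and by (A) they are equal.
\end{proof}

Specializing to $p=3$, we obtain (\ref{odd}) and its counterpart for the
Quillen complex.

\begin{corollary}[{\cite[Theorem 5.11 and Corollary 5.12]{ShWa}}]
For every $k\ge1$, each of the $S_{3k+1}$-modules
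\[
\rh_{k-1}(\M_3(3k+1)),\qquad\rh_{k-1}(\Cy_3(3k+1)),\qquad
\rh_{k-1}(\Delta\A_3(S_{3k+1}))
\]
is isomorphic to $\bigoplus_{\lambda\in\Lambda(k)}\cs^\lambda$.
\end{corollary}

\begin{proof}
As in \cite{ShWa}, we use the classical expansion
$\h_k[\h_2]=\sum_{\mu\vdash k}\s_{2\mu}$ (see
\cite[Example A2.9]{St}). The map $\mu\mapsto2\mu+(1^{k+1})$ is a
bijection from the partitions of $k$ to $\Lambda(k)$, so Theorem
\ref{main} gives the claim for the first module. The second is the same
module, because a $3$-set supports only one subgroup of order $3$. The
third is isomorphic to the second by Theorem \ref{compare}.
\end{proof}

The other form of the conjecture of Shareshian and Wachs follows as
well, again without the identity of Newell and Carr\'e.

\begin{corollary}[{cf.\ \cite[Conjecture 5.1]{ShWa}}]
For all $p\ge2$ and $k\ge1$, the characteristic of
$\rh_{k-1}(\M_p(kp+1))$ is the sum of the terms with exactly $k+1$ rows
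in the Schur expansion of $\e_k[\h_p]\h_1$.
\end{corollary}

\begin{proof}
The top chain space $C_{k-1}$ has characteristic $\e_k[\h_p]\h_1$. By
Theorem \ref{main}, every constituent of its submodule $H$ has exactly
$k+1$ rows. The quotient $C_{k-1}/H$ embeds in $C_{k-2}$, which is a
space of functions on the ordered set partitions with $k$ blocks of
sizes $p+1,p,\dots,p$. By (B), the constituents of this quotient have at
most $k$ rows.
\end{proof}

\end{document}
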